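\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Gk}{\mathcal{G}_k}

\begin{document}
\title{\bf\Large On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os\\ for triple systems and even integers $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f^{(r)}(n;s,k)$ be the largest size of an $n$-vertex $r$-graph with no $k$ edges on at most $s$ vertices, and let $\pi(r,k)=\lim_{n\to\infty}n^{-2}f^{(r)}(n;rk-2k+2,k)$. Wang and Zeng evaluated this limit for even $k\ge4$ and $r\ge 2+\sqrt{3k/2-4}$. After the subsequent work of Chao, Huang and Liu, it remained unknown exactly when $r=3$ and $k\ge 8$ is even.

In this paper we settle all of these cases. We show that $\pi(3,k)$ equals $3/16$ if $3\nmid k$, equals $2/11$ if $k\equiv 6\pmod{12}$, and equals $N/(6N-2)$ if $12\mid k$, where $N$ is the size of an explicit $3$-graph depending on $k$. The case $k=8$ proves a conjecture of Pikhurko and Sun.
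\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element sets, called edges. We write $f^{(r)}(n;s,k)$ for the largest number of edges in an $r$-graph on $n$ vertices in which no $k$ edges lie on at most $s$ vertices. The general bounds of Brown, Erd\H{o}s and S\'os~\cite{BES} give $f^{(r)}(n;(r-2)k+2,k)=\Theta(n^2)$, and they conjectured that for $r=3$ the limit
$$\pi(r,k):=\lim_{n\to\infty}n^{-2}f^{(r)}(n;(r-2)k+2,k)$$
exists. Existence was proved by Delcourt and Postle~\cite{DP} for $r=3$ and by Shangguan~\cite{Sh} for $r\ge4$. Neither proof gives the value.

For triple systems, the first values are $\pi(3,2)=\frac16$~\cite{BES}, $\pi(3,3)=\frac15$~\cite{Gl}, $\pi(3,4)=\frac7{36}$~\cite{GJKKLP}, and $\pi(3,5)=\pi(3,7)=\frac15$, $\pi(3,6)=\frac{61}{330}$~\cite{GKLPS}. For an arbitrary even $k$, Letzter and Sgueglia~\cite{LS} found $\pi(r,k)$ when $r\ge 2+\sqrt2k^{3/2}$. Wang and Zeng widened this range.

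\begin{theorem}[\cite{WZ}]
If $k\ge4$ is even and $r\ge 2+\sqrt{\frac32k-4}$, then $\pi(r,k)=\frac1{r^2-r}$.
\end{theorem}

Chao, Huang and Liu then reached every $r\ge4$ and also dealt with odd $k$.

\begin{theorem}[\cite{CHL}]\label{thm:CHL}
If $k\ge3$ is odd and $r\ge3$, then $\pi(r,k)=\frac1{r^2-r-1}$. If $k$ is even and $r\ge4$, then $\pi(r,k)=\frac1{r^2-r}$. If $k\ge4$ is even, then $\frac16<\pi(3,k)\le\frac15$.
\end{theorem}

This leaves the original case $r=3$ with even $k\ge8$, where no value was known. Pikhurko and Sun~\cite{PS} proved that $\pi(3,8)\ge\frac3{16}$ and conjectured equality. The best upper bound was $\pi(3,8)\le\frac{5053}{26544}=0.1903\ldots$, obtained with a computer by Bodn\'ar, Pikhurko, Sun, Wang and Zeng~\cite{BPSWZ}.

To state our result we need a sequence of $3$-graphs. A \emph{diamond} is a $3$-graph $\{xab,yab\}$; the pair $xy$ forms its \emph{tips} and $ab$ is its \emph{centre}. The \emph{level} of a pair of vertices in a $3$-graph is the least $\ell$ such that some $\ell$ edges span exactly $\ell+2$ vertices, including this pair. Let
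$$T_1=R:=\{abc,\,bxy,\,cxy\}.$$
Form $T_{j+1}$ from $T_j$ by adding, for each pair of level $2j+1$, one diamond with these tips and with two new vertices as its centre. Let $N_j$ be the number of edges of $T_j$, so that $N_1,N_2,N_3,N_4=3,7,31,279$.

\begin{theorem}\label{thm:main}
For every even integer $k\ge8$,
$$\pi(3,k)=\begin{cases}
\dfrac3{16}&\text{if }3\nmid k,\\[3mm]
\dfrac2{11}&\text{if }k\equiv6\pmod{12},\\[3mm]
\dfrac{N_{k/4}}{6N_{k/4}-2}&\text{if }12\mid k.
\end{cases}$$
\end{theorem}

For example, $\pi(3,8)=\pi(3,10)=\frac3{16}$ and $\pi(3,12)=\frac{31}{184}$. Together with the results above, Theorem~\ref{thm:main} determines $\pi(r,k)$ for all $r\ge3$ and $k\ge2$. The proof does not use a computer.

\section{Preliminaries}

Fix an even $k\ge8$. We identify a $3$-graph $X$ with its edge set and write $v(X)=|V(X)|$. A \emph{pair of $X$} is a $2$-subset of $V(X)$, and it is \emph{covered} if it lies in an edge. Two $3$-graphs are \emph{disjoint} if they have no common edge. We say that $Y$ is \emph{attached to $X$ at $p$} if $X$ and $Y$ are disjoint and $p$ is a pair of both.

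We call $X$ \emph{tight} if $1\le|X|\le k$ and $v(X)=|X|+2$. As in~\cite{GKLPS,WZ}, let $\Gk$ consist of the $3$-graphs with $k$ edges on at most $k+2$ vertices, and those with $\ell$ edges on at most $\ell+1$ vertices for some $2\le\ell<k$. Thus $G$ is $\Gk$-free if and only if $v(X)\ge|X|+2$ for all $X\subseteq G$ with $1\le|X|\le k$, and no tight subgraph has $k$ edges. For such $G$, let $P_{\le t}(G)$ be the set of pairs of tight subgraphs with at most $t$ edges. In particular, $P_{\le2}(G)$ consists of the covered pairs and the tips of diamonds.

In the next two lemmas all $3$-graphs lie in a $\Gk$-free $3$-graph.

\begin{lemma}\label{lem:two}
Let $X,Y$ be tight, with at least two common vertices and $|X\cup Y|\le k$. Then $X\cup Y$ is tight. If $X$ and $Y$ are disjoint, they have exactly two common vertices. Otherwise $X\cap Y$ is tight and contains all their common vertices.
\end{lemma}
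\begin{proof}
The number of common vertices is $v(X)+v(Y)-v(X\cup Y)\le|X\cap Y|+2$. It is at least $2$, and it is at least $v(X\cap Y)\ge|X\cap Y|+2$ when $X\cap Y\ne\emptyset$. So equality holds throughout.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $X_1,\dots,X_t$ be tight subgraphs indexed by the nodes of a tree, with $\sum|X_i|\le k$. Suppose that for each tree edge $ij$, $X_i$ is attached to $X_j$ at a pair $p_{ij}$, and that tree edges with a common end have different pairs. Then the $X_i$ are pairwise disjoint and their union is tight. In particular, $\sum|X_i|\ne k$.
\end{lemma}
\begin{proof}
Use induction on $t$. Let $t$ be a leaf with neighbour $i$, and put $Z=\bigcup_{j<t}X_j$. By Lemma~\ref{lem:two}, $X_t\cup Z$ is tight. Suppose that $I=X_t\cap Z$ is non-empty. Then $I$ is tight, has $p_{it}$ as a pair, and is disjoint from $X_i$. So $I$ meets the union $W$ of some other branch of the tree at $i$. Now $I\cup W$ is tight and is attached to $X_i$ at two different pairs, contrary to Lemma~\ref{lem:two}.
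\end{proof}

We will often \emph{walk along} a cycle in an auxiliary graph. The cycle gives a periodic sequence $X_1,p_1,X_2,p_2,\dots$, where $p_i$ is a pair of both $X_i$ and $X_{i+1}$, and $p_{i+1}\ne p_i$. We take an initial segment. We may replace its first and last members by other tight subgraphs containing the relevant pair, and we may attach further tight subgraphs at other pairs. If neighbours are disjoint and the sizes add up to $k$, then Lemma~\ref{lem:tree} gives a contradiction.

\section{Proof of Theorem~\ref{thm:main}}

Besides $R$, an important role is played by
$$B:=\{xab,\,yab,\,xcd,\,ycd\},$$
which consists of two diamonds with the same tips. The proper tight subgraphs of $R$ and $B$ are single edges and diamonds. Also $|P_{\le2}(R)|=8$ and $|P_{\le2}(B)|=11$.

\subsection{Lower bound}

All three constructions rely on the following packing theorem.

\begin{lemma}[\cite{GJKKLP}, Theorem 3.1]\label{lem:pack}
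If $F$ is a non-empty $\Gk$-free $3$-graph, then $\pi(3,k)\ge\frac{|F|}{2|P_{\le k/2}(F)|}$.
\end{lemma}

The $3$-graph $R$ was used for $k=8$ in~\cite{PS}. For general $k$ we adapt the iterated random construction that Chao, Huang and Liu~\cite{CHL} used for odd $k$, with divisibility by $3$ or $4$ in place of parity. Let $c\in\{3,4\}$ with $c\nmid k$. Call $F$ \emph{good} if it is $\Gk$-free and every tight subgraph with at least three edges has size divisible by $c$.

\begin{lemma}\label{lem:amp}
Let $F$ be good, $2\le t<k/2$ and $\varepsilon>0$. Then there is a good $F'$ with
$$|P_{\le t+1}(F')|/|F'|\le|P_{\le t}(F)|/|F|+\varepsilon.$$
\end{lemma}
\begin{proof}
Let $w=v(F)$, let $J$ be the set of pairs of $F$ outside $P_{\le t}(F)$, and let $b=|J|$. We may assume $b\ge1$. Choose in turn $\mu\ge2+2/\varepsilon$, a small $q>0$, and a large $n$. Let $H$ be the random graph $G(n,q)$. Select each injection $V(F)\to[n]$ that maps $J$ into $H$ independently with probability $\mu q^{1-b}n^{2-w}$. The expected number of selected copies of $F$ is $(1-o(1))\mu qn^2$.

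Consider $j$ copies, $2\le j\le k$, which span $v$ vertices and use $e$ edges of $H$ as images of $J$. Call this family \emph{bad} if $v\le(w-2)j+1$, or if $v=(w-2)j+2$ and $e\ge(b-1)j+2$. The expected number of selected families with given $j,v,e$ is $O_{k,w}(\mu^jn^{v-(w-2)j}q^{e-(b-1)j})$. So the expected number of bad families is at most $qn^2$. Delete one copy from each of them. Comparing expectations, we find an outcome in which more than $\mu|H|/2$ copies remain. They are pairwise disjoint; let $F'$ be their union.

Let $S\subseteq F'$ with $|S|\le k$ meet $j\ge2$ copies, in parts $S_1,\dots,S_j$, and let $v,e$ refer to these copies. Then
$$\sum_i v(S_i)-v(S)\le jw-v\le2j-2,$$
so $v(S)\ge|S|+2$. Suppose that equality holds. Then every $S_i$ is tight, $v=(w-2)j+2$, and each vertex shared by two of the copies belongs to both corresponding parts. Hence $e\le(b-1)j+1$. The incidence graph between the $j$ copies and their $J$-pairs thus has $bj$ edges and at most $bj+1$ vertices. A cycle in it would give a bad family, so it is connected. Therefore every $S_i$ contains a $J$-pair of its copy. It follows that $|S_i|>t$ and $c\mid|S_i|$, so $F'$ is good.

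We have also shown that a tight subgraph with at most $t+1$ edges lies in one copy. So each pair in $P_{\le t+1}(F')$ belongs to $H$ or to $P_{\le t}$ of a copy, and the inequality follows.
\end{proof}

Repeated attachment of diamonds goes back to~\cite{GJKKLP,GKLPS}, and the inequality $\pi(3,k)>\frac16$ is due to~\cite{CHL}. So for $12\mid k$ our contribution lies in the upper bound, for which we also need the following facts about $T_j$.

\begin{lemma}\label{lem:T}
Every non-empty $Y\subseteq T_j$ has $v(Y)\ge|Y|+2$. For $|Y|\ge3$, equality holds if and only if $Y$ consists of $R$ and whole added diamonds, and contains with each of them the diamonds that created its tips. No pair of $T_j$ has level in $[3,2j]$, and $|P_{\le2}(T_j)|=3N_j-1$. For $j\ge2$, the last round of the construction adds at least $2^{j-1}(2j-3)!!$ diamonds.
\end{lemma}
\begin{proof}
Add the diamonds one at a time. Suppose that $A$ is added to $T'$ at a pair $p$ of level $c\ge3$, and that $Y$ meets both $T'$ and $A$. Then $v(Y)\ge v(Y\cap T')+v(Y\cap A)-2\ge|Y|+2$. Equality requires equality for both parts and requires $p$ to be a pair of both, so $A\subseteq Y$ and $|Y\cap T'|\ge3$. The first two statements follow by induction.

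Thus all levels above $2$ are odd. Adding $A$ puts six pairs into $P_{\le2}$ and changes the level of no old pair other than $p$. Every other new pair has level at least $c+2$. This gives the third statement. Finally, let the \emph{history} of $A$ be the smallest subgraph of the above form that contains $R$ and the pair $p$; it has $c$ edges. The $2c$ pairs joining the centre of $A$ to a vertex of its history outside $p$ have level $c+2$. So the last round adds at least $2\cdot6\cdot10\cdots(4j-6)$ diamonds.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:main}]
If $3\nmid k$, then $R$ is good for $c=3$. If $4\nmid k$, then $B$ is good for $c=4$. Apply Lemma~\ref{lem:amp} for $t=2,\dots,k/2-1$, then Lemma~\ref{lem:pack}, and let $\varepsilon\to0$. This gives $\frac3{16}$ and $\frac4{22}$, respectively. If $12\mid k$, then $T_{k/4}$ is $\Gk$-free by Lemma~\ref{lem:T}, because its tight subgraphs other than diamonds have odd size. Moreover $|P_{\le k/2}(T_{k/4})|=3N_{k/4}-1$, and Lemma~\ref{lem:pack} applies.
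\end{proof}

\subsection{Upper bound}

The following reduction allows us to forbid all of $\Gk$.

\begin{lemma}[\cite{DP}]\label{lem:DP}
$\pi(3,k)\le\limsup_{n\to\infty}n^{-2}\,\mathrm{ex}(n,\Gk)$.
\end{lemma}

Let $G$ be a $\Gk$-free $3$-graph on $n$ vertices. We first show that the excess of $3|G|$ over $|P_{\le2}(G)|$ is at most the number of certain copies of $R$ and $B$, called links. We then pay for the links with further pairs, found by extending each link. When $12\mid k$, we begin by deleting tight subgraphs whose size is a multiple of $12$, after which a local weighting suffices.

Clusters and weights come from~\cite{GJKKLP,GKLPS,WZ}. Two further ideas come from~\cite{CHL}. Lemma~\ref{lem:forest} is a variant of their acyclic incidence graph, and Lemma~\ref{lem:even} follows their plan of choosing two unused pairs in an extension and showing that the chosen pairs form a forest.

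\subsubsection{Clusters, links and extensions}

Call two edges adjacent if they share two vertices. The components of this relation are the \emph{clusters}. Grow a cluster from a connected subgraph, one adjacent edge at a time. By $\Gk$-freeness, each edge brings exactly one new vertex, and the size stays below $k$. So a cluster $K$ is tight, covers $2|K|+1$ pairs and contains at least $|K|-1$ diamonds. Growing $K$ from a diamond shows that its tips are neither covered by $K$ nor the tips of another diamond in $K$. Moreover, each $p\in P_{\le2}(K)$ is a pair of connected subgraphs of $K$ of all sizes from $2$ to $|K|$, and of size $1$ if $K$ covers $p$.

Let $\Gamma$ be the bipartite graph between the clusters and $P_{\le2}(G)$ in which $K$ is joined to the pairs in $P_{\le2}(K)$.

\begin{lemma}\label{lem:forest}
The graph $\Gamma$ is a forest.
\end{lemma}
\begin{proof}
Walk along a cycle $K_1,p_1,K_2,\dots$. Since we may stop inside a cluster, the total size of the members after $K_1$ rises from $0$ in steps of at most $2$. If $|K_1|\ge3$, then $K_1$ can contribute $2$ or $3$ edges, and if $|K_1|=1$, it can contribute $0$ or $1$. In both cases we reach $k$. So every cluster on the cycle is a diamond, and then $k/2$ of them give $k$.
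\end{proof}

A pair is \emph{free} if it is not in $P_{\le2}(G)$. Let $u$ be the number of free pairs and $s$ the number of uncovered pairs in $P_{\le2}(G)$. Let $m$, $d$ and $\kappa$ be the numbers of clusters, diamonds and components of $\Gamma$, and put $g=d-s$. Lemma~\ref{lem:forest} gives $d=m+s-\kappa$, that is, $m=g+\kappa$. Hence $|G|\le m+d=2g+s+\kappa$, while $\binom n2=2|G|+m+s+u$. Consequently, for $0\le\varepsilon\le1$,
\begin{equation}\label{eq:count}
(3-\varepsilon)|G|-\binom n2\le(1-2\varepsilon)g-\varepsilon(\kappa+s)-u.
\end{equation}

For each non-free pair $p$ fix a \emph{filler} $\phi(p)$. It is an edge containing $p$ if $p$ is covered, and a diamond with tips $p$ otherwise. If a diamond $D$ has tips $p$ and $D\ne\phi(p)$, we call $D\cup\phi(p)$ a \emph{link}. It is a copy of $R$ (a \emph{$3$-link}) or of $B$ (a \emph{$4$-link}). There are exactly $g$ links.

An \emph{extension} of a link $L$ is a subgraph with at most $k$ edges obtained from $L$ by repeatedly adding the filler of a non-free port. Here a \emph{port} of the current subgraph $X$ is a pair of $X$ outside $P_{\le2}(X)$. We count $L$ as an extension of itself.

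\begin{lemma}\label{lem:ext}
Let $X$ be an extension of a link $L$.
\begin{enumerate}[(a)]
\item Each filler is attached to the subgraph built before it. The subgraph $X$ is tight and has $\binom{|X|-1}2+1$ ports.
\item Every tight subgraph of $X$ lies in $L$, lies in a filler, or is an extension of $L$. In particular, $L$ is the only link in $X$.
\item If a port $p$ of $X$ is a pair of a tight subgraph $Y\not\supseteq L$, and $|X|+|Y|\le k$, then $Y$ is attached to $X$ at $p$. This applies to every extension $Y$ of another link.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (c) follows from (b): a non-empty $X\cap Y$ would be tight with $p$ as a pair, so it would have at least three edges and contain $L$. Parts (a) and (b) are clear for $X=L$. Let $X=X'\cup A$ with $A=\phi(p)$. By (c) for $X'$, $A$ is attached to $X'$, and they share only the two vertices of $p$. If a tight $Y\subseteq X$ meets both, then $Y\cap X'$ and $Y\cap A$ are tight, so $p$ must be a pair of each. Thus $A\subseteq Y$, and $Y\cap X'$ is an extension with port $p$. This proves (b). So adding $A$ removes the port $p$ and creates $|A||X'|$ new ports, which gives (a).
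\end{proof}

\subsubsection{The case \texorpdfstring{$12\nmid k$}{where 12 does not divide k}}

A \emph{spare piece} of an extension or a single edge $X$ is a tight subgraph attached to $X$ at a pair in $P_{\le2}(X)$. We use two observations.
\begin{enumerate}[(S1)]
\item If a link or a single edge has no spare piece with at most two edges, then it is the union of the clusters in one component of $\Gamma$.
\item Let $X=L\cup\{e\}$ be an extension of a $3$-link $L$. Every spare piece $A\ne L$ of $L$ or of $e$ with $|A|\le3$ is a spare piece of $X$.
\end{enumerate}
The first is immediate. For (S2), use Lemma~\ref{lem:tree} if $A$ is attached to $L$. If $A$ is attached to $e$ and meets $L$, then by Lemma~\ref{lem:two} the subgraph $A\cap L$ is tight and contains the port filled by $e$, so $A=L$.

\begin{lemma}\label{lem:even}
Let $\mathcal E$ be a set of links, each of which has a four-edge extension with a spare piece of at most two edges, or of at most three edges if $k\ge18$. Then $|\mathcal E|\le u$.
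\end{lemma}
\begin{proof}
Consider a link in $\mathcal E$ with extension $X_0$ and spare piece $O$. We define an extension $X$ of even size $c$. If two of the four ports of $X_0$ are free, let $X=X_0$. Otherwise fix the fillers of three ports. If two of them are edges, add these two, and if not, add one that is a diamond. Then, while the current extension has at most two free ports, add one diamond or two edges filling its ports. The size never reaches $k$, so we stop at some $X$ with at least three free ports.

For $c\ge6$, call $X$ \emph{flexible} if for each even $t\le c-2$ there are fillers or spare pieces of total size $t$ at distinct non-free pairs of $X$. If $c\ge8$, the preceding extension leaves at least $\binom{c-3}2-3\ge c-1$ unused fillers, so $X$ is flexible. If $c=6$ and a diamond was added, the two unused fillers have sizes $2,2$ or $1,2$. Together with $O$ they make $X$ flexible.

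The remaining case with $c\ge6$ is $X=X_0\cup\{e,e'\}$. Here we discard the port formed by the two new vertices. Each other port lies in a five-edge extension, say $X_0\cup\{e\}$, and some of $e'$, the third filler and $O$ have total size $3$. So as the first member of a walk, $X$ can contribute $5$, $6$ or $8$ edges.

Choose two free, undiscarded ports of each $X$ and join them. It suffices to show that the resulting multigraph on the free pairs is a forest. Walk along a cycle; neighbours are disjoint by Lemma~\ref{lem:ext}(c). Start at a member of the largest size $c$, and at a flexible one if possible. The partial sums are even and rise in steps of at most $c$. If the first member is flexible, we therefore reach $k$.

If $c=6$ and no member is flexible, the partial sums must avoid $k-2$ and $k$. So they jump from $k-4$ to $k+2$ at a member of size $6$. Replacing this member and the first by five-edge extensions gives $k$.

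Finally let $c=4$. We reach $k$ at once if $4\mid k$, so let $k=4a+2$, where $a\ge2$. We are done if some spare pieces of the first $a$ members have total size $2$. Otherwise $k\ge18$, and two of the first three spare pieces have size $3$. These two pieces and the first $a-1$ members give $k$.
\end{proof}

\begin{lemma}\label{lem:A}
We have $g\le\kappa+s+2u$.
\end{lemma}
\begin{proof}
By (S1), at most $\kappa$ links have no spare piece with at most two edges. Among the other links, let $\mathcal R$ consist of the $3$-links with both ports uncovered. By (S2) and Lemma~\ref{lem:even}, at most $u$ links remain.

Join the two ports of each link in $\mathcal R$. We claim that this gives a forest on the uncovered pairs, so that $|\mathcal R|\le s+u$. Write $k=3a+\rho$ with $\rho\in\{0,1,2\}$ and $a\ge2$, and walk along a cycle. The first $a$ links and some of their spare pieces give $k$, unless $\rho=1$ and all these pieces have size $2$. In that case $a\ge3$, and $a-1$ links with two spare pieces give $k$.
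\end{proof}

\begin{lemma}\label{lem:B}
If $6\mid k$ and $k\ge18$, then $2g\le\kappa+s+4u$.
\end{lemma}
\begin{proof}
Now let $\mathcal R$ consist of all $3$-links with both ports uncovered. Form $\Gamma^+$ from $\Gamma$ by adding the free pairs as vertices, and a vertex for each link in $\mathcal R$ joined to its two ports. We claim that $\Gamma^+$ is a forest.

A cycle must pass through a link, and hence through an uncovered pair. A cluster contains no link, so neighbours are disjoint by Lemma~\ref{lem:ext}(c). A walk along the cycle rises in steps of at most $3$. Since $3\mid k$, some cluster on the cycle does not have three edges. Take the maximal run of consecutive clusters that contains it and whose intermediate pairs are covered. The two end pairs of the run are uncovered. Let $K$ be the first cluster of the run that does not cover the pair following it. Then $K$ does not cover the pair preceding it either. Both pairs are tips of diamonds in $K$, so $|K|\ge3$. Either $|K|\ge4$, or the run has another cluster and one of the two pairs is covered by an edge outside $K$. Walk away from $K$ through the other pair. The first member can contribute $2$, $3$ or $4$ edges, so we reach $k$. This proves the claim.

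Let $\kappa_1$ be the number of components of $\Gamma$ that contain a port of a link in $\mathcal R$. By the claim, $|\mathcal R|\le u+\kappa_1$. Each of these components contains an uncovered pair and so contributes at least $2$ to $\kappa+s$.

Every link outside $\mathcal R$ has a four-edge extension; fix one. By Lemma~\ref{lem:even}, at most $u$ of these extensions have a spare piece with at most three edges. Let $\mathcal L$ be the set of links whose extension has none. A $4$-link in $\mathcal L$ forms a component with one uncovered pair. This component is not counted by $\kappa_1$, as otherwise a $3$-link would be a spare piece. For a $3$-link $L\in\mathcal L$ with extension $L\cup\{e\}$, (S1) and (S2) show that $L$ and $e$ form two components without uncovered pairs, and that $e$ is used by no other link in $\mathcal L$. Hence $2\kappa_1+2|\mathcal L|\le\kappa+s$, and $2g\le2(u+\kappa_1)+2u+2|\mathcal L|\le\kappa+s+4u$.
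\end{proof}

\subsubsection{Structural results for \texorpdfstring{$12\mid k$}{multiples of 12}}

From now on $12\mid k$ and $N=N_{k/4}$. A \emph{block} is a chain $S_i\subset S_{i+1}\subset\dots\subset S_\ell$ of tight subgraphs with $|S_h|=12h$ and $i=\lceil\ell/2\rceil$. Its \emph{base} is $S_i$. Since $12\ell<k$, we have $12i\le k/2$. Note that any such chain with $\ell\ge2i-1$ ends in a block. Starting from $G$, repeatedly choose a block with $\ell$ as large as possible and delete the edges of $S_\ell$. Let $G'$ be what remains.

\begin{lemma}\label{lem:blocks}
Each deleted block can be given all but at most one of the pairs of its base, so that no pair is given twice.
\end{lemma}
\begin{proof}
It suffices to show that the incidence graph between the bases and their pairs is a forest, for then we root each tree and give each base its children. Walk along a cycle, starting at a largest base $S_i$. The partial sums are multiples of $12$ and rise in steps of at most $12i$. The first member can be replaced by any of $S_i,\dots,S_{2i-1}$, so we reach $k$.
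\end{proof}

The $3$-graph $G'$ is $\Gk$-free and has no block. So it has no tight subgraph with $12$ edges. Also, for every even $b$ with $2\le b\le k$,
\begin{equation}\label{eq:chain}
G'\text{ has no chain of tight subgraphs of sizes }b,\ b+2,\ \dots,\ \min\{2b+8,k\}.
\end{equation}
Indeed, $i=\lceil b/12\rceil$ satisfies $12(2i-1)\le2b+8$.

Fillers, links and free pairs now refer to $G'$. A link has \emph{type $6$} if it has a six-edge extension, and \emph{type $4$} if it has a four-edge extension but no six-edge one. Every other link is a $3$-link whose ports, and the ports of whose five-edge extensions, are uncovered. It is \emph{bare} if both its ports are free, and \emph{thin} if exactly one is. Otherwise it has two five-edge extensions, with six new ports each, which we call \emph{second ports}. The link is \emph{medium} if at least two of these twelve pairs are free, and \emph{large} if not.

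Call an extension of a $3$-link \emph{pure} if all its fillers are diamonds. For a large link $L$, let $a$ be the least size of a pure extension $Y$ having a free or covered port $p$. If no such $Y$ has at most $k/2$ edges, put $a=k/2+1$. Call $L$ \emph{low} if $a\le k/4$, and \emph{high} otherwise.

We can copy the construction of $T_j$ inside $G'$, starting from $L$ and using fillers as the new diamonds. If $a=5$, we can add $2+11$ diamonds. If $a\ge7$, we can add all diamonds of $T_{(a-1)/2}$, which has at least $4a+3$ edges by Lemma~\ref{lem:T} and $N_3=31$. In both cases we stop if the size reaches $k-1$. Hence, with
$$x=\max\{29,\,4a+3\}\ge2a+17,$$
$L$ has pure extensions of all odd sizes up to $\min\{x,k-1\}$. For a low link, those of size at least $a$ can be chosen as a chain that starts with $Y$ and keeps $p$ as a port. For a high link, we have $x>k$.

\begin{lemma}\label{lem:low}
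Let $L$ be low, with $Y$ and $p$ as above. No tight subgraph of $G'$ of odd size at most $9$ is attached to $Y$ at $p$; in particular, $p$ is free. If $L'$ is another low link, with $Y'$ and $p'$, then $p'\ne p$, and there is no tight $X\subseteq G'$ with $4$ or $6$ edges to which $Y$ and $Y'$ are attached at $p$ and $p'$.
\end{lemma}
\begin{proof}
Otherwise we obtain a tight subgraph of even size $b\le k$, where $b\le a+9$ or $b\le a+a'+6$. Enlarge $Y$, and $Y'$ if present, along their chains. By Lemmas~\ref{lem:ext}(c) and~\ref{lem:tree}, each step adds two new edges and preserves tightness. The number of available edges is at least $a+17$ or $a+a'+34$, respectively. This is at least $b+8$, contrary to~\eqref{eq:chain}.
\end{proof}

\begin{lemma}\label{lem:high}
Each high link $L$ can be given a set $E_L\subseteq G'$ and a set $U_L$ of free pairs with
$$\frac{|E_L|}N+\frac{|U_L|}{13}\ge1.$$
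The sets $E_L$ are pairwise disjoint, and so are the sets $U_L$. No pair in $U_L$ is a port of a pure extension, with at most $k/2$ edges, of a $3$-link other than $L$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:odd}
\text{every tight subgraph of }G'\text{ containing a high link has odd size.}
\end{equation}
Suppose that $W\supseteq L$ is tight and has even size. Add to $W$, in order, the fillers of a pure extension of $L$ with $k-1$ edges. By Lemma~\ref{lem:two}, each filler is either already present or disjoint from the current subgraph. So we pass through a tight subgraph with $k$ edges, a contradiction.

In particular, no edge is attached to a tight subgraph containing a high link. So if $L=D\cup\{e\}$ with $D$ a diamond, then $D$ and $\{e\}$ are clusters.

Order the high links. The \emph{slots} of $L$ are the ports $p$ of its pure extensions with at most $k/2$ edges; let $Y_p$ be a smallest such extension with port $p$. If $L$ is not the first high link containing $e$, let $D_0\cup\{e\}$ be the first, and give $L$ one \emph{extra slot} $p$. It joins a centre vertex of $D$ to a centre vertex of $D_0$, and we put $Y_p=L\cup D_0$. In both cases $Y_p$ is tight and has odd size. Moreover, every tight subgraph of $Y_p$ with $p$ as a pair has at least three edges and contains all diamonds of $Y_p$ whose tips are covered in $G'$. These are $D$ alone, or $D$ and $D_0$.

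Suppose that $p$ also arises from a subgraph $Y'$, either as a slot or as a port of a pure extension with at most $k/2$ edges. Then $Y'$ has the same two properties. By~\eqref{eq:odd}, $Y_p$ and $Y'$ are not disjoint. So by Lemma~\ref{lem:two} they contain the same diamonds with covered tips, and therefore they come from the same link and the same kind of slot.

Let $U_L$ be the set of free slots. The filler of a non-free slot is attached to $Y_p$, so by~\eqref{eq:odd} it is a diamond and a cluster. Let $E_L$ consist of these diamonds, of $D$, and of $e$ if $L$ is the first high link containing $e$. The disjointness statements and the last statement now follow.

It remains to prove the inequality. Put $j=k/4$ and copy $T_j$ inside $G'$, starting from $L$. Two histories together have fewer than $k$ edges, so different diamonds of $T_j$ correspond to different slots. Thus $|E_L|\ge N$ if no slot is free; the filler of an extra slot makes up for $e$. A free extra slot costs one edge, which is less than $N/13$. It suffices to show that every other free slot also costs at most $N/13$ edges.

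Such a slot has $c:=|Y_p|\ge j+1$. We lose the diamond on $p$ and the diamonds whose history contains it. Each of the latter is specified by choosing a port in subgraphs of sizes $c+2,c+4,\dots$ in turn, all at most $2j-1$. If $j=3$, we lose $2<31/13$ edges. If $j=6$, we lose at most $1+29+29\cdot46=1364$ diamonds, while $T_6$ has at least $30240>13\cdot1364$ added diamonds.

Let $j\ge9$. An extension of size $h\le2j-1$ has at most $j(h-2)$ ports. So we lose at most
$$\frac{90}{89}\,j^{(2j-1-c)/2}\,\frac{(2j-3)!!}{(c-2)!!}$$
diamonds, because consecutive terms of the sum grow by a factor of at least $j(j+1)\ge90$. By Lemma~\ref{lem:T}, $T_j$ has at least $2^{j-1}(2j-3)!!$ added diamonds. Using $(c-2)!!\ge\sqrt{(j-1)!}\ge(j/\mathrm e)^{(j-1)/2}$, we see that the fraction lost is at most
$$\frac{90}{89}\Big(\frac{\mathrm e}4\Big)^{(j-1)/2}j^{-1/2}<\frac{90}{89\cdot14}<\frac1{13}.\qedhere$$
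\end{proof}

\subsubsection{Assigning weights}

Let each free pair hold weight $1$, and each edge of $G'$ weight $1/N$. We show that every link of $G'$ can collect weight at least $1$. Below, a sum such as $(4+3+5)$ lists the sizes of subgraphs that would form a tight subgraph of $G'$ with $12$ edges, by Lemmas~\ref{lem:two}, \ref{lem:tree} and~\ref{lem:ext}(c). Recall that the free port of a thin link is a port of extensions with $3$ and $5$ edges. A free second port of a medium link is a port of extensions with $5$ and $7$ edges.

\begin{enumerate}[(W1)]
\item A high link $L$ takes the weight of $E_L$, and $\frac1{13}$ from each pair in $U_L$. A low link takes all of its pair $p$.
\item A medium link with $t$ free second ports takes $\frac1t$ from each of them.
\item At each free pair that is a port of a bare or thin link, choose one such link. It takes $\frac12$ if it is bare and $1$ if it is thin. Every other bare or thin link with this port is owed $\frac12$ or $1$, respectively. Its union with the chosen link is a \emph{twin}, which will collect this amount.
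\end{enumerate}

By Lemmas~\ref{lem:low} and~\ref{lem:high}, a pair used by a large link is used by no other link so far. A medium link shares no pair with a medium or thin link $(7+5)$. It shares a pair with a bare link only if $t=12$, since otherwise that pair is a port of a nine-edge extension $(9+3)$. So each free pair has been taken entirely by a low or thin link, or has given at most $\frac12$, or has given $\frac7{12}$ to a bare and a medium link.

Fix a four-edge extension of each link of type $4$, and call it a \emph{$4$-gadget}. Fix a six-edge extension of each link of type $6$; these extensions and the twins are the \emph{$6$-gadgets}. The \emph{ports} of a twin are the nine pairs that join its two links and avoid their common port. They lie in no proper tight subgraph of the twin, so Lemma~\ref{lem:ext}(c) also holds with a twin in place of both $X$ and $L$.

A port of a gadget is \emph{blocked} if it is non-free or has been taken entirely. At most one port of a gadget is taken by a thin link $(4+3+5$ or $6+3+3)$. If a port is taken by a low link, then no other port is covered or taken entirely, by Lemma~\ref{lem:low}.

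A $4$-gadget has at most one non-free port, and that port is covered, since its link is not of type $6$. So it has three unblocked ports, unless one port is covered and another is taken by a thin link. In that case we call it \emph{exceptional}. The two unblocked ports of an exceptional gadget are not ports of another $4$-gadget $(4+1+3+4)$. They are not used by a bare link $(4+5+3)$ or by a medium link $(4+3+5)$ either. In general, a $4$-gadget shares a port with at most one other $4$-gadget $(4+4+4)$, and these two share only one port.

\begin{enumerate}[(W4)]
\item[(W4)] An exceptional gadget takes $\frac12$ from both its unblocked ports. Every other $4$-gadget takes $\frac15$ from an unblocked port shared with another $4$-gadget, and $\frac25$ from each other unblocked port.
\end{enumerate}

Each $4$-gadget collects at least $1$. A pair that has given $\frac7{12}$ is not a port of a $4$-gadget $(3+4+5)$. So each free pair that has not been taken entirely has at least $\frac1{10}$ left, and at least $\frac5{12}$ if it is not a port of a $4$-gadget. No two $6$-gadgets share a port $(6+6)$, so the last rule is well defined.

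\begin{enumerate}[(W5)]
\item[(W5)] A $6$-gadget takes all that is left at its unblocked ports.
\end{enumerate}

Let $X$ be a $6$-gadget; it has $11$ ports, or $9$ if it is a twin. The fillers of its ports have total size at most $5$, since otherwise some of them have total size $6$. So at most six ports are blocked. If no unblocked port is a port of a $4$-gadget, then $X$ collects at least $3\cdot\frac5{12}>1$.

Suppose instead that a $4$-gadget is attached to $X$ at an unblocked port. Then no port has a diamond as its filler $(6+4+2)$, and at most one port is covered $(6+4+1+1)$. A covered port also excludes a port taken by a thin link $(6+1+5)$. So at most one port is blocked. Thus $X$ collects at least $\frac{10}{10}$, or at least $\frac8{10}$ if it is a twin. This is enough, because here a twin cannot be collecting for a thin link: the diamond at that link's other port would give $(6+4+2)$.

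Every link has now collected at least $1$. Put $w(p)=1$ for $p\in P_{\le2}(G')$, and for a free pair let $w(p)\le1$ be the weight taken from it. Applying~\eqref{eq:count} to $G'$ with $\varepsilon=0$ gives
\begin{equation}\label{eq:rest}
3|G'|\le|P_{\le2}(G')|+\#\{\text{links of }G'\}\le\sum_pw(p)+\frac{|G'|}N.
\end{equation}

\begin{lemma}\label{lem:loss}
If $S_i\subset\dots\subset S_\ell$ is a deleted block, then at most $12$ pairs $p$ of $S_i$ have $w(p)>\frac1{13}$.
\end{lemma}
\begin{proof}
First suppose that two pairs of $S_i$ are taken by low links, with extensions $Y,Y'$ and parameters $a,a',x,x'$. Put $h=\lceil(a+a')/12\rceil$. Then $12(i+h)\le k$, and $x+x'\ge2(a+a')+34\ge24h$. Attach $Y$ and $Y'$ to $S_i$, and enlarge them until the total size is $12(i+h)$. Replace $S_i$ by $S_{i+1},\dots,S_\ell$ in turn, and then enlarge $Y$ and $Y'$ further, twelve edges at a time. We either reach size $k$, or obtain a chain from size $12(i+h)$ to size $12(\ell+2h)$. Since $\ell+2h\ge2(i+h)-1$, this contradicts the maximality of $\ell$. So at most one pair of $S_i$ is taken by a low link.

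Every other pair with $w(p)>\frac1{13}$ is a pair of a tight subgraph of $G'$ with $1$, $2$, $3$, $4$ or $6$ edges, or of two with $5$ and $7$ edges. Suppose that there are twelve such pairs, and record one of the sizes $1,\dots,6$ for each. No subgraphs at distinct pairs have total size $12$, since attaching them to $S_\ell$ would give size $k$ or contradict the maximality of $\ell$. So the sizes $3,4,5,6$ occur at most $3,2,1,1$ times, and at least five sizes are $1$ or $2$. If one of them is $1$, the subset sums include all of $0,\dots,5$, and hence every integer up to the total, which is at least $12$. Otherwise there are exactly five $2$s, so a $4$ occurs, and $4+2+2+2+2=12$. Both cases are impossible.
\end{proof}

We can now complete the proof.

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:DP}, it suffices to bound $|G|$. Lemma~\ref{lem:A} and~\eqref{eq:count} with $\varepsilon=\frac13$ give $\frac83|G|\le\binom n2$, so $\pi(3,k)\le\frac3{16}$. If $k\equiv6\pmod{12}$, then Lemma~\ref{lem:B} and~\eqref{eq:count} with $\varepsilon=\frac14$ give $\frac{11}4|G|\le\binom n2$, so $\pi(3,k)\le\frac2{11}$.

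Let $12\mid k$. By Lemmas~\ref{lem:blocks} and~\ref{lem:loss}, the sum of $1-w(p)$ over the pairs given to a deleted block is at least
$$\frac{12}{13}\left(\binom{12i+2}2-13\right)\ge72i\ge3|S_\ell|.$$
Adding these inequalities to~\eqref{eq:rest} gives $3|G|\le\binom n2+|G|/N$. Hence $\pi(3,k)\le\frac N{6N-2}$.
\end{proof}

\section{Concluding remarks}

By Theorem~\ref{thm:CHL}, for $r\ge4$ the value of $\pi(r,k)$ depends only on the parity of $k$. Theorem~\ref{thm:main} shows that triple systems behave differently. The sequence $\pi(3,k)$ has exactly four limit points, namely $\frac15$, $\frac3{16}$, $\frac2{11}$ and $\frac16$. For $k\ge7$, the relevant one is decided by the first of $2,3,4$ that does not divide $k$, and it is $\frac16$ when all three do. In the last case, $\pi(3,k)-\frac16=\frac1{18N_{k/4}-6}$ tends to zero faster than exponentially, by Lemma~\ref{lem:T}. The value $\frac7{36}$ at $k=4$ and the value $\frac{61}{330}$ at $k=6$ do not recur.

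Our lower bounds pass through a packing theorem and say little about lower-order terms. This suggests the following question.

\begin{problem}
For fixed $k\ge3$, determine the order of magnitude of $f^{(3)}(n;k+2,k)-\pi(3,k)n^2$.
\end{problem}

\end{document}
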